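\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\diff}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\sle}{\overset{\star}{\leq}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\setlist[enumerate]{label=(\roman*)}

\title{On the optimal modulus of continuity of additive\\
noise driven stochastic differential equations\\
with respect to their initial values}
\author{Claude}
\date{Autonomous unpublished manuscript}

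\begin{document}

\maketitle

\begin{abstract}
Jentzen, Kuckuck, M\"uller-Gronbach, and Yaroslavtseva [\textit{J.\ Math.\ Anal.\ Appl.\ 502} (2021), 125240] studied additive noise driven stochastic differential equations (SDEs) whose drift has a polynomially bounded derivative and satisfies a Lyapunov-type condition in which the noise enters with a power $\alpha<2$. They bounded the mean distance of two solutions started at distance $h$ by every negative power of $\abs{\ln h}$. The examples known so far are much more regular than this. In this article we close the gap. For $0<\alpha<2$ the optimal modulus of continuity has the form $\exp(-c\,[\ln\ln(1/h)]^{2/\alpha})$ in every dimension $d\geq2$, and for $d\geq 3$ we determine the sharp constant $c$. The upper bound holds for all moments, with the suprema over time and initial values inside the expectation. A modulus of this form already occurs for a quadratic drift on $\R^3$, whereas scalar SDEs are locally Lipschitz continuous in the mean. We also treat $\alpha=0$, find the exact range of moments in which continuity survives at $\alpha=2$, and show that it can fail in every moment for $\alpha>2$.
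\end{abstract}

\tableofcontents

\section{Introduction}

How strongly can the solution of a stochastic differential equation (SDE) react to a small change of its initial value? Under suitable exponential integrability conditions the dependence is locally Lipschitz continuous in the mean (cf., e.g., \cite{CHJ,HHM,Li}). Smoothness of the coefficients alone does not give H\"older continuity \cite{HHJ}, or indeed any modulus of continuity \cite{JMGY}, even if the noise is additive. The additive noise examples in \cite{HHJ,JMGY} have drift coefficients with very rapidly growing derivatives. This led Jentzen, Kuckuck, M\"uller-Gronbach, and Yaroslavtseva to consider drift coefficients which have a polynomially bounded derivative and satisfy a Lyapunov-type condition, see \eqref{eq:class} below. In \cite[Theorem~1.1]{JKMY1} they proved for such SDEs and every $q\geq 0$ that, for $x,y$ in a bounded set,
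\begin{equation}\label{eq:old}
\sup\nolimits_{t\in[0,T]}\EE\bigl[\norm{X^x(t)-X^y(t)}\bigr]\leq c\,\bigl\lvert\ln\norm{x-y}\bigr\rvert^{-q}.
\end{equation}
In \cite[Theorem~1.1 and Proposition~2.3]{JKMY2} they constructed, for every $n\in\N$ and in dimensions $d\geq5$, SDEs of this class for which the left hand side of \eqref{eq:old} is at least $\exp(-c\,\abs{\ln\norm{x-y}}^{2/n})$ for suitable $x,y$. To the best of our knowledge these are the best upper and lower bounds in the literature. The following theorem shows that neither is optimal and identifies the correct modulus.

\begin{theorem}\label{thm:intro}
Let $d,m\in\N$, $T,K,\kappa,\beta\in(0,\infty)$, $\alpha\in(0,2)$, let $\norm\cdot$ denote Euclidean norms and the induced operator norms, let $W$ be an $m$-dimensional standard Brownian motion with continuous sample paths, let $\mc C$ be the set of all $(\mu,\sigma)\in C^1(\R^d,\R^d)\times\R^{d\times m}$ for which there exists $V\in C^1(\R^d,[0,\infty))$ such that for all $x\in\R^d$, $z\in\R^m$
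\begin{equation}\label{eq:class}
\norm{\mu'(x)}\leq K(1+\norm x^\beta),\quad
V'(x)\mu(x+\sigma z)\leq(K+\kappa\norm z^\alpha)V(x),\quad
\norm x\leq V(x),
\end{equation}
for $(\mu,\sigma)\in\mc C$ let $X^x$, $x\in\R^d$, be the continuous solutions of
\begin{equation}\label{eq:sde}
X^x(t)=x+\int_0^t\mu(X^x(s))\,\diff s+\sigma W(t),\qquad t\in[0,T],
\end{equation}
and let
\begin{equation}\label{eq:gamma}
\gamma=\inf\biggl\{\frac12\int_0^T\abs{w'(t)}^2\,\diff t\colon w\in H^1([0,T],\R),\ w(0)=0,\ \kappa\int_0^T\abs{w(t)}^\alpha\,\diff t\geq1\biggr\}.
\end{equation}
Then the following hold.
\begin{enumerate}
\item For all $(\mu,\sigma)\in\mc C$, $p,R\in(0,\infty)$, $\lambda\in(0,\gamma\beta^{-2/\alpha})$ there exists $c\in(0,\infty)$ such that for all $h\in(0,1/e)$
\[
\EE\Biggl[\,\sup_{\substack{\norm x,\norm y\leq R\\ \norm{x-y}\leq h}}\ \sup_{t\in[0,T]}\norm{X^x(t)-X^y(t)}^p\Biggr]\leq c\exp\bigl(-\lambda\,[\ln\ln(1/h)]^{2/\alpha}\bigr).
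\]
\item Assume $d\geq2$, and let $\beta_d=\beta$ if $d\geq3$ and $\beta_d=\min\{\beta,2\}$ if $d=2$. For every set $\mc N\subseteq(0,1/e)$ with $\inf\mc N=0$ there exist $(\mu,\sigma)\in\mc C$ with $\mu\in C^\infty(\R^d,\R^d)$ and a unit vector $v\in\R^d$ such that for all $p\in(0,\infty)$
\[
\limsup_{\mc N\ni h\to0}\ \frac{\ln\bigl(\sup_{t\in[0,T]}\EE[\norm{X^{hv}(t)-X^0(t)}^p]\bigr)}{[\ln\ln(1/h)]^{2/\alpha}}=-\gamma\beta_d^{-2/\alpha}.
\]
\item Assume $d=1$. For all $(\mu,\sigma)\in\mc C$, $R\in(0,\infty)$ there exists $c\in(0,\infty)$ such that $\sup_{t\in[0,T]}\EE[\abs{X^x(t)-X^y(t)}]\leq c\,\abs{x-y}$ for all $x,y\in[-R,R]$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:intro} combines Theorem~\ref{thm:main} in Subsection~\ref{sub:main} with Propositions~\ref{prop:upper} and~\ref{prop:scalar} in Section~\ref{sec:upper}. Condition \eqref{eq:class} is the hypothesis of \cite[Theorem~1.1]{JKMY1}. There one letter is used for $K$, $\kappa$, and $\beta$, and arbitrary norms are allowed, which only changes the constants. Since $\abs{\ln h}^{-q}=\exp(-q\ln\ln(1/h))$ and $2/\alpha>1$, item (i) strictly improves \eqref{eq:old}. Since the set $\mc N$ in item (ii) is arbitrary, for $d\geq3$ no modulus which is valid for all of $\mc C$ can have a better exponential rate, not even along a sequence. The same is true for $d=2$ and $\beta\leq2$. For $d=2$ and $\beta>2$ the power $2/\alpha$ is still optimal, but we only locate the best constant in the interval $[\gamma\beta^{-2/\alpha},\gamma2^{-2/\alpha}]$. The variational problem \eqref{eq:gamma} is classical (cf.\ Strassen~\cite{Strassen}). The Cauchy--Schwarz and Wirtinger inequalities give
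\begin{equation}\label{eq:gammavalues}
\gamma=\frac{3}{2\kappa^2T^3}\quad\text{for }\alpha=1,\qquad\qquad\gamma=\frac{\pi^2}{8\kappa T^2}\quad\text{for }\alpha=2.
\end{equation}

We complement Theorem~\ref{thm:intro} in two directions. First, the iterated logarithm is not restricted to artificial coefficients or to sparse sequences of distances. The quadratic system
\begin{equation}\label{eq:quadratic}
\diff X_1=-X_1\,\diff t+\diff W,\qquad \diff X_2=(X_1X_2-X_3^2)\,\diff t,\qquad \diff X_3=X_2X_3\,\diff t
\end{equation}
satisfies \eqref{eq:class} with $\alpha=1$, and even the function $x\mapsto\EE[X^x(T)]$ has increments of size at least $\exp(-c\,[\ln\ln(1/h)]^2)$ at all small distances $h$ (Proposition~\ref{prop:quadratic}). Second, we cover the remaining values of $\alpha$ in Theorems~\ref{thm:critical} and~\ref{thm:zero}. Let $d\geq3$. For $\alpha=2$ all SDEs of the class are continuous in the $p$-th mean if and only if $8p\kappa T^2\leq\pi^2$, and the optimal modulus for the $p$-th moment is then $\abs{\ln h}^{-(\gamma-p)/\beta+o(1)}$. For $\alpha>2$ continuity can fail for all $p>0$. For $\alpha=0$, which is included in \cite{JKMY1}, and $\beta>2$ the optimal modulus has the form $\exp(-c\,\abs{\ln h}^{2/\beta})$.

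Let us outline the proofs. Two solutions at initial distance $h$ can only separate if they reach a size $r$ with $r^\beta\gtrsim\abs{\ln h}$. By the Lyapunov-type condition this requires $\kappa\int_0^T\norm{W(t)}^\alpha\,\diff t\geq\ln r-O(1)$, up to an event of negligible probability. Thus item (i) follows from a standard localization argument and Schilder's theorem. The main work lies in item (ii). We construct a drift and a Lyapunov function such that the solution reaches prescribed heights $r_n$ at asymptotically exactly this cost, and at each of these heights we place an instability of rate almost $r_n^\beta$. For $d\geq3$ the instability acts on a spare coordinate. For $d=2$ there is no spare coordinate, and we use instead a rescaled vector field in which the noise itself drives nearby trajectories apart exponentially fast.

Several ingredients come from earlier work. The a priori estimate in Lemma~\ref{lem:apriori} is a variant of \cite[Lemma~2.1]{JKMY1}. Letting a rare large value of one coordinate destabilize another is the mechanism of the examples in \cite{HHJ,JMGY,JKMY2}, and the pair of terms $(-X_3^2,X_2X_3)$ in \eqref{eq:quadratic} appears in \cite{HHJ}, with multiplicative noise, and in \cite{JKMY2}, with non-polynomial cutoffs. Our planar vector field imitates an incompressible isotropic Brownian flow (cf.\ \cite{BH}), and we analyze it by the perturbed test function method (cf.\ \cite{APW,PSV}). For another planar additive noise driven SDE with a positive Lyapunov exponent see \cite{CE}. Item (iii) uses coupling by reflection (cf.\ \cite{LR}).

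Section~\ref{sec:brown} fixes the notation and collects three estimates for Brownian motions. Section~\ref{sec:upper} contains the upper bounds, and Section~\ref{sec:quadratic} deals with \eqref{eq:quadratic}. The planar vector field is studied in Section~\ref{sec:planar} and the SDEs for item (ii) are constructed in Section~\ref{sec:lower}. In Section~\ref{sec:final} we assemble the main results.

\section{Deviation estimates for Brownian motions}\label{sec:brown}

In this section we introduce Setting~\ref{setting}, which is in force for the rest of the article, and derive Lemmas~\ref{lem:schilder}--\ref{lem:critical} from classical facts on Brownian motions. Lemmas~\ref{lem:schilder} and~\ref{lem:tube} are well known. They are behind our upper and lower bounds, respectively. Lemma~\ref{lem:critical} is only needed for $\alpha=2$.

\subsection{Setting}

\begin{setting}\label{setting}
Let $d,m\in\N$, $T,K,\kappa,\beta\in(0,\infty)$, $\alpha\in[0,\infty)$, let $(\Omega,\mc F,\PP)$ be a probability space, and let $W=(W_1,\dots,W_m)\colon[0,\infty)\times\Omega\to\R^m$ be a standard Brownian motion with continuous sample paths and natural filtration $(\mc F_t)_{t\geq0}$. Let $\mc C$, $X^x$, and, if $\alpha>0$, $\gamma$ be given by \eqref{eq:class}--\eqref{eq:gamma}. For $R>0$, $h\in(0,1/e)$ let $\ell(h)=\ln\ln(1/h)$ and
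\[
S_R=\sup_{\norm x\leq R}\norm{X^x}_\infty,\qquad
\Delta_R(h)=\sup_{\norm x,\norm y\leq R,\ \norm{x-y}\leq h}\norm{X^x-X^y}_\infty,
\]
where $\norm w_\infty=\sup_{t\in[0,T]}\norm{w(t)}$. Let $\mc H=\{w\in H^1([0,T],\R)\colon w(0)=0\}$ and $I(w)=\frac12\int_0^T\abs{w'(t)}^2\,\diff t$, let $e_1,e_2,\dots$ be the standard unit vectors, and let $\chi\in C^\infty(\R,[0,1])$ satisfy $\chi=1$ on $(-\infty,1]$, $\chi=0$ on $[2,\infty)$, and $\abs{\chi'}\leq2$.
\end{setting}

By \cite[Lemma~5.4]{JKMY1}, if $\mu$ and $V$ are of class $C^1$ and satisfy $\norm x\leq V(x)$ and $V'(x)\mu(x+\sigma z)\leq\varphi(z)V(x)$ with a continuous $\varphi\geq0$, then \eqref{eq:sde} has unique solution processes, and their sample paths are jointly continuous in $(t,x)$. Hence $X^x$ is well defined for every $\alpha\geq0$, and $S_R$ and $\Delta_R(h)$ are random variables. Moreover, $\gamma\in(0,\infty)$ because $\norm w_\infty^2\leq2TI(w)$ for $w\in\mc H$.

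\subsection{Upper and lower deviation estimates}

\begin{lemma}\label{lem:schilder}
Let $\alpha>0$. Then $\limsup_{u\to\infty}u^{-2/\alpha}\ln\PP\bigl(\kappa\int_0^T\norm{W(t)}^\alpha\,\diff t\geq u\bigr)\leq-\gamma$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:schilder}]
The event equals $\{u^{-1/\alpha}W|_{[0,T]}\in F\}$, where $F$ is the closed set of all $w\in C([0,T],\R^m)$ with $w(0)=0$ and $\kappa\int_0^T\norm{w(t)}^\alpha\,\diff t\geq1$. Schilder's theorem \cite[Theorem~5.2.3]{DZ} gives
\[
\limsup_{\eps\searrow0}\eps^2\ln\PP(\eps W|_{[0,T]}\in F)\leq-\inf_{w\in F\cap H^1}\frac12\int_0^T\norm{w'(t)}^2\,\diff t.
\]
The infimum is at least $\gamma$, since the derivative of $t\mapsto\norm{w(t)}$ is almost everywhere bounded in absolute value by $\norm{w'(t)}$.
\end{proof}

\begin{lemma}\label{lem:tube}
Let $w\in\mc H$ and $c_T=\PP(\norm{W_1}_\infty\leq1)>0$. Then $\PP(\norm{W_1-w}_\infty\leq1)\geq c_Te^{-I(w)}$.
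\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:tube}]
By the Cameron--Martin formula and the symmetry of $W_1$ the probability equals $e^{-I(w)}\,\EE\bigl[\mathbf 1_{\{\norm{W_1}_\infty\leq1\}}\cosh\bigl(\int_0^Tw'\,\diff W_1\bigr)\bigr]$.
\end{proof}

\begin{lemma}\label{lem:critical}
Let $c>0$. Then $\EE\bigl[\exp\bigl(\frac{\pi^2}{8T^2}\int_0^TW_1(t)^2\,\diff t-c\,\abs{\int_0^TW_1(t)\,\diff t}\bigr)\bigr]<\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:critical}]
In the orthonormal basis $\psi_j(t)=\sqrt{2/T}\sin\bigl(\frac{(2j-1)\pi t}{2T}\bigr)$ of $L^2([0,T])$ we have the Karhunen--Lo\`eve expansion $W_1=\sum_{j\geq1}\frac{2T}{(2j-1)\pi}\xi_j\psi_j$ with independent standard normal $\xi_j$. The exponent thus equals $\sum_{j\geq1}\frac{\xi_j^2}{2(2j-1)^2}-c\,\abs{a\xi_1+Z}$, where $a>0$ and $Z$ is a function of $(\xi_j)_{j\geq2}$. Integrating first over $\xi_1$ shows that the expectation equals $\frac{2}{ca\sqrt{2\pi}}\prod_{j\geq2}(1-(2j-1)^{-2})^{-1/2}<\infty$.
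\end{proof}

\section{Upper bounds for the modulus of continuity of SDEs}\label{sec:upper}

In this section we prove our upper bounds. Proposition~\ref{prop:upper} in Subsection~\ref{sub:upper} applies in all dimensions and Proposition~\ref{prop:scalar} in Subsection~\ref{sub:scalar} concerns scalar SDEs. Both rest on the pathwise estimates in Lemma~\ref{lem:apriori}.

\subsection{Pathwise a priori estimates}

\begin{lemma}\label{lem:apriori}
Let $(\mu,\sigma)\in\mc C$, let $V$ be as in \eqref{eq:class}, and let $R>0$, $h\in(0,1/e)$, $\varrho(h)=(\abs{\ln h}/(2KT))^{1/\beta}$. Then
\begin{enumerate}
\item for all $x\in\R^d$, $z\in\R^m$, $t\in[0,T]$ we have
\[
\norm{X^x(t)}\leq V(x+\sigma z)\exp\biggl(KT+\kappa\int_0^t\norm{W(s)-z}^\alpha\,\diff s\biggr)+\norm{\sigma(W(t)-z)},
\]
\item $\Delta_R(h)\leq h\exp(KT(1+S_R^\beta))$, and
\item $\Delta_R(h)\leq e^{KT}\sqrt h+2S_R\mathbf 1_{\{S_R>\varrho(h)\}}$.
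\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
The process $Y=X^x-\sigma(W-z)$ satisfies $Y(0)=x+\sigma z$ and $Y'=\mu(Y+\sigma(W-z))$. Hence $(V\circ Y)'\leq(K+\kappa\norm{W-z}^\alpha)\,V\circ Y$. Gronwall's inequality and $\norm Y\leq V\circ Y$ give (i). On the ball of radius $S_R$ the function $\mu$ has Lipschitz constant at most $K(1+S_R^\beta)$. As the noise cancels in $X^x-X^y$, Gronwall's inequality gives (ii). For (iii) use (ii) on $\{S_R\leq\varrho(h)\}$ and $\Delta_R(h)\leq2S_R$ on the complement.
\end{proof}

\subsection{Upper bounds in arbitrary dimension}\label{sub:upper}

\begin{prop}\label{prop:upper}
Let $(\mu,\sigma)\in\mc C$ and $p,R>0$.
\begin{enumerate}
\item If $\alpha\in(0,2)$, then $\EE[S_R^p]<\infty$ and $\limsup_{h\searrow0}\ell(h)^{-2/\alpha}\ln\EE[\Delta_R(h)^p]\leq-\gamma\beta^{-2/\alpha}$.
\item If $\alpha=2$ and $p\leq\gamma$, then $\EE[S_R^p]<\infty$, $\lim_{h\searrow0}\EE[\Delta_R(h)^p]=0$, and
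\[
\limsup\nolimits_{h\searrow0}\ell(h)^{-1}\ln\EE[\Delta_R(h)^p]\leq-(\gamma-p)/\beta.
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $0<\gamma''<\gamma'<\gamma$. Lemma~\ref{lem:apriori}(i) with $z=0$ provides $C>0$ such that for all $u>0$
\[
\PP(S_R>e^u)\leq\PP\biggl(\kappa\int_0^T\norm{W(t)}^\alpha\,\diff t\geq u-C\biggr)+\PP\bigl(\norm W_\infty\geq e^u/C\bigr).
\]
By Lemma~\ref{lem:schilder} and the Gaussian tail of $\norm W_\infty$ this is at most $\exp(-\gamma'u^{2/\alpha})$ for large $u$. For such $u$ we obtain
\[
\EE\bigl[S_R^p\mathbf 1_{\{S_R>e^u\}}\bigr]\leq\sum_{k=0}^\infty\exp\bigl(p(u+k+1)-\gamma'(u+k)^{2/\alpha}\bigr).
\]
For large $u$ the sum is at most $\exp(-\gamma''u^{2/\alpha})$ if $\alpha<2$, and at most $\exp(-(\gamma''-p)u)$ if $\alpha=2$ and $p<\gamma''$. We insert $u=\ln\varrho(h)=\ell(h)/\beta+O(1)$, apply Lemma~\ref{lem:apriori}(iii), and note that $\sqrt h=\exp(-e^{\ell(h)}/2)$ is negligible. Letting $\gamma''\nearrow\gamma$ proves (i), and (ii) for $p<\gamma$.

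Now let $\alpha=2$ and $p=\gamma$. We have
\[
\min_{z\in\{\pm e_1,\dots,\pm e_m\}}\int_0^T\norm{W(t)-z}^2\,\diff t\leq T+\sum_{i=1}^m\biggl(\int_0^TW_i(t)^2\,\diff t-\frac2m\biggl\lvert\int_0^TW_i(t)\,\diff t\biggr\rvert\biggr).
\]
Apply Lemma~\ref{lem:apriori}(i) with these $2m$ values of $z$. Since $\gamma\kappa=\pi^2/(8T^2)$ by \eqref{eq:gammavalues}, Lemma~\ref{lem:critical} and the independence of the $W_i$ give $\EE[S_R^\gamma]<\infty$. By Lemma~\ref{lem:apriori}(iii) and dominated convergence $\EE[\Delta_R(h)^\gamma]\to0$, which also implies the last claim.
\end{proof}

\subsection{Local Lipschitz continuity for scalar SDEs}\label{sub:scalar}

\begin{prop}\label{prop:scalar}
Let $d=1$, $\alpha\in(0,2)$, $(\mu,\sigma)\in\mc C$, $R>0$. Then there exists $c>0$ such that $\EE[\abs{X^x(t)-X^y(t)}]\leq c\,\abs{x-y}$ for all $x,y\in[-R,R]$, $t\in[0,T]$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:scalar}]
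If $\sigma=0$, then $S_R$ is deterministic and Lemma~\ref{lem:apriori}(ii) applies. Otherwise we project $W$ onto the direction of $\sigma^\top$ and may thus assume $m=1$ and $\sigma>0$. Let $\Psi(t,x)=\EE[X^x(t)]$. This function is bounded on bounded sets by Proposition~\ref{prop:upper}. Fix $t\in[0,T]$ and $-R\leq x<y\leq R$. By uniqueness $X^x\leq X^y$, so that $\EE[\abs{X^x(t)-X^y(t)}]=\Psi(t,y)-\Psi(t,x)$.

Let $Y$ solve \eqref{eq:sde} with initial value $y$ and with $-W$ in place of $W$, and let $D=Y-X^x$. Then
\begin{equation}\label{eq:reflect}
D(s)=y-x+\int_0^s\bigl(\mu(Y(r))-\mu(X^x(r))\bigr)\,\diff r-2\sigma W(s).
\end{equation}
Let $\tau$ be the first time $s$ at which $D(s)=0$ or $\abs{W(s)}=1$ or $s=t$. By Lemma~\ref{lem:apriori}(i), up to time $\tau$ both solutions stay in a compact interval $J$ which does not depend on $x$, $y$, $t$, $\omega$. Let $L=\max_J\abs{\mu'}$. By \eqref{eq:reflect} the process $e^{-L(s\wedge\tau)}D(s\wedge\tau)$ is a nonnegative supermartingale. Moreover, \eqref{eq:reflect} gives $2\sigma\abs{W(\tau)}\leq(1+LT)\sup_{s\leq\tau}D(s)$. Optional stopping and the maximal inequality therefore yield
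\[
\EE[D(\tau)]\leq e^{LT}(y-x),\qquad\PP(\abs{W(\tau)}=1)\leq\frac{(1+LT)e^{LT}}{2\sigma}\,(y-x).
\]
The claim follows, because by the strong Markov property
\begin{align*}
\Psi(t,y)-\Psi(t,x)&=\EE\bigl[\Psi(t-\tau,Y(\tau))-\Psi(t-\tau,X^x(\tau))\bigr]\\
&\leq\EE[D(\tau)]+2\,\PP(\abs{W(\tau)}=1)\sup\nolimits_{[0,T]\times J}\abs\Psi.\qedhere
\end{align*}
\end{proof}

\section{Lower bounds for an SDE with a quadratic drift}\label{sec:quadratic}

In this section we analyze the SDE \eqref{eq:quadratic} by means of Lemma~\ref{lem:tube}. The result is not used later on. It shows that for $\alpha=1$ the modulus in Proposition~\ref{prop:upper} has the right form even among polynomial drift coefficients.

\begin{prop}\label{prop:quadratic}
Let $d=3$, $m=1$, $\alpha=\beta=1$, $K=3$, $\kappa=2$, $\sigma=e_1$, and $\mu(x)=(-x_1,\,x_1x_2-x_3^2,\,x_2x_3)$. Then $(\mu,\sigma)\in\mc C$, and there exists $c>0$ such that for all sufficiently small $h>0$
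\[
\EE\bigl[X_2^{e_2}(T)\bigr]-\EE\bigl[X_2^{e_2+he_3}(T)\bigr]\geq\exp(-c\,\ell(h)^2).
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:quadratic}]
The squared Frobenius norm of $\mu'(x)$ is $1+x_1^2+2x_2^2+5x_3^2$, so that $\norm{\mu'(x)}\leq3(1+\norm x)$. The function $V(x)=(1+x_2^2+x_3^2)^{1/2}\exp((1+x_1^2)^{1/2})$ satisfies $V(x)\geq\norm x$ and
\begin{align*}
\frac{V'(x)\mu(x+ze_1)}{V(x)}&=(x_1+z)\biggl(\frac{x_2^2}{1+x_2^2+x_3^2}-\frac{x_1}{(1+x_1^2)^{1/2}}\biggr)\\
&\leq\abs{x_1}-\frac{x_1^2}{(1+x_1^2)^{1/2}}+2\abs z\leq1+2\abs z.
\end{align*}
Thus $(\mu,\sigma)\in\mc C$, and the expectations exist by Proposition~\ref{prop:upper}.

Write $X=X^{e_2}$ and $Y=X^{e_2+he_3}$. Then $X_1(t)=Y_1(t)=W(t)-\int_0^te^{s-t}W(s)\,\diff s$, $X_3=0$, $X_2(t)=\exp(\int_0^tX_1(s)\,\diff s)$, and $Y_3(t)=h\exp(\int_0^tY_2(s)\,\diff s)$. The process $Q=1-Y_2/X_2$ satisfies $Q(0)=0$ and $Q'=Y_3^2/X_2\geq0$. In particular $Y_2\leq X_2$. If $Q(T)\leq\frac12$, then $Y_2\geq X_2/2$ on $[0,T]$ and hence
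\begin{equation}\label{eq:Q}
\frac12\geq h^2\int_0^T\frac{\exp(\int_0^tX_2(s)\,\diff s)}{X_2(t)}\,\diff t\geq\frac{h^2}{\norm{X_2}_\infty^2}\biggl[\exp\biggl(\int_0^TX_2(s)\,\diff s\biggr)-1\biggr].
\end{equation}
Let $u=16\,\ell(h)/T^2$, $w(t)=u(t+t^2/2)$, and $E=\{\norm{W-w}_\infty\leq1\}$. On $E$ we have $\abs{X_1(t)-ut}\leq2$ and thus $\abs{\ln X_2(t)-ut^2/2}\leq2T$ for $t\in[0,T]$. It follows that on $E$
\[
\norm{X_2}_\infty\leq e^{2T}\abs{\ln h}^8,\qquad\int_0^TX_2(s)\,\diff s\geq\tfrac T2e^{-2T}\abs{\ln h}^2.
\]
For small $h$ this is incompatible with \eqref{eq:Q}. Hence $X_2(T)-Y_2(T)\geq X_2(T)/2\geq1$ on $E$. Finally, $\PP(E)\geq\exp(-c\,\ell(h)^2)$ by Lemma~\ref{lem:tube}.
\end{proof}

\section{Exponential separation for a planar SDE}\label{sec:planar}

In this section we construct in Proposition~\ref{prop:planar} a globally Lipschitz continuous planar SDE, with noise in the first coordinate only, for which any two solutions starting in a strip at distance $h$ separate in mean time $O(\abs{\ln h})$. The proof adds bounded corrections to the logarithm of the distance so as to obtain a process with uniformly positive drift. The corrections are prepared in Lemma~\ref{lem:corrector}.

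\subsection{Construction of correctors}

For $\vartheta\in\R$ let $\nu(\vartheta)=(\cos\vartheta,\sin\vartheta)$ and $\nu^\perp(\vartheta)=(-\sin\vartheta,\cos\vartheta)$. For $j\in\{1,2,3\}$ and $x\in\R^2$ let $\theta_j=(j-2)\pi/3$ and $\phi_j(x)=j(x_1+x_2\tan\theta_j)$. Given $\eps\in(0,1)$ we define
\begin{gather*}
B(x)=\chi(\eps^{3/2}\abs{x_2})\sum_{j=1}^3\frac{2\cos\theta_j}{j^2}\sin(\phi_j(x))\,\nu^\perp(\theta_j),\qquad b=-\tfrac12\partial_1^2B,\\
F(x,\vartheta)=\ang{\nu(\vartheta),B'(x)\nu(\vartheta)},\qquad\Theta(x,\vartheta)=\ang{\nu^\perp(\vartheta),b'(x)\nu(\vartheta)},\\
H=\ang{b,\nabla_xF}+\Theta\,\partial_\vartheta F,\qquad\bar H(x_2,\vartheta)=\frac1{2\pi}\int_0^{2\pi}H(x_1,x_2,\vartheta)\,\diff x_1.
\end{gather*}

\begin{lemma}\label{lem:corrector}
Let $\eps\in(0,1)$. Then
\begin{enumerate}
\item $\frac12\partial_1^2F=-\ang{\nu,b'\nu}$, and there exists a smooth $\tilde F\colon\R^2\times\R\to\R$ with $\frac12\partial_1^2\tilde F=\bar H-H$ such that $B,b,F,\tilde F,\bar H$ and their partial derivatives up to order two are bounded uniformly in $\eps$, and
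\item $\bar H(x_2,\vartheta)=\frac34$ whenever $\abs{x_2}\leq\eps^{-3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:corrector}]
The first identity follows from the definition of $b$. Each of $B,b,F,\Theta,H$ is a trigonometric polynomial in $x_1$ of degree at most $6$. Its coefficients are smooth functions of $(x_2,\vartheta)$ which, together with each of their derivatives, are bounded uniformly in $\eps$. We obtain $\tilde F$ from $H$ by omitting the constant term and multiplying the terms of frequency $k\geq1$ by $2/k^2$. This proves (i).

Let $\abs{x_2}\leq\eps^{-3/2}$ and $\psi_j=\vartheta-\theta_j$. Since $\nabla\phi_j=\frac{j}{\cos\theta_j}\nu(\theta_j)$, we have
\[
b=\sum_{j=1}^3\cos\theta_j\sin\phi_j\;\nu^\perp(\theta_j),\qquad F=\sum_{j=1}^3\frac1j\cos\phi_j\sin(2\psi_j),\qquad\Theta=\sum_{j=1}^3j\cos\phi_j\cos^2\psi_j.
\]
Products of terms with different indices have mean zero in $x_1$. The products with equal indices in $\ang{b,\nabla_xF}$ vanish, because $\nu^\perp(\theta_j)$ is orthogonal to $\nabla\phi_j$. Therefore
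\[
\bar H=\sum_{j=1}^3\cos^2\psi_j\cos(2\psi_j)=\sum_{j=1}^3\Bigl(\tfrac14+\tfrac12\cos(2\psi_j)+\tfrac14\cos(4\psi_j)\Bigr)=\tfrac34,
\]
as the angles $2\psi_j$, and likewise the angles $4\psi_j$, are equally spaced on the circle.
\end{proof}

\subsection{Mean separation times}

\begin{prop}\label{prop:planar}
There exist $f\in C^\infty(\R^2,\R^2)$, $\delta,\eta\in(0,\frac14)$, and $L,C_*\in(1,\infty)$ such that
\begin{enumerate}
\item the function $x\mapsto f(x)+\delta x_2e_2$ is bounded, has a bounded derivative, and vanishes for $\abs{x_2}\geq L$, and
\item for all $x,y\in\R^2$ with $\abs{x_2}\leq L$ and $0<\norm{x-y}<\eta$ the solutions $X,Y$ of
\begin{equation}\label{eq:model}
\diff X=f(X)\,\diff t+e_1\,\diff W_1
\end{equation}
with initial values $x,y$ satisfy $\sup_{t\geq0}\abs{X_2(t)}\leq L$ and
\[
\EE\bigl[\inf\{t\geq0\colon\norm{X(t)-Y(t)}\geq\eta\}\bigr]\leq C_*\ln(1/\norm{x-y}).
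\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:planar}]
For a small $\eps>0$ let $\delta=\eps^3$, $\eta=\eps^2$, $L=2\eps^{-3/2}$, and $f(x)=\eps b(x)-\eps^3x_2e_2$. Then (i) holds. The strip $\{\abs{x_2}\leq L\}$ is invariant, since the second coordinate carries no noise and $f$ points inwards on the boundary. In particular $\eps^3\abs{X_2}\leq2\eps^{3/2}$. Below, $C$ and the constants in the $O$-terms are deterministic and independent of $\eps$, $x$, $y$, and time.

Let $\zeta$ be the stopping time in (ii). By uniqueness $D=Y-X$ never vanishes. It has $C^1$ paths, so we can write $D=\norm D\nu(\vartheta)$ with an adapted $C^1$ process $\vartheta$. Up to time $\zeta$, Taylor's formula gives $D'=\eps b'(X)D+O(\eps^3\norm D)$. Hence
\[
(\ln\norm D)'=\eps\ang{\nu(\vartheta),b'(X)\nu(\vartheta)}+O(\eps^3),\qquad\vartheta'=\eps\,\Theta(X,\vartheta)+O(\eps^3).
\]
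By It\^o's formula and Lemma~\ref{lem:corrector}(i), the drifts of $\eps F(X,\vartheta)$ and $\eps^2\tilde F(X,\vartheta)$ are
\[
-\eps\ang{\nu,b'\nu}+\eps^2H+O(\eps^{5/2})\qquad\text{and}\qquad\eps^2(\bar H-H)+O(\eps^3),
\]
respectively, evaluated at $(X,\vartheta)$.

One more term is needed where the cutoff in $B$ is active. Let $Z=X_2+\eps B_2(X)$. Since $b_2+\frac12\partial_1^2B_2=0$, the process $Z$ has drift
\[
-\eps^3X_2+\eps\ang{\nabla B_2(X),f(X)}=-\eps^3Z+O(\eps^2)
\]
and diffusion coefficient $O(\eps)$. The drift of $Z^2$ is therefore at most $-2\eps^3Z^2+C\eps^2\abs Z+C\eps^2$, which by Young's inequality is at most $-\eps^3Z^2+C\eps$ with a larger $C$. Altogether, up to time $\zeta$ the drift of
\[
\Phi=\ln\norm D+\eps F(X,\vartheta)+\eps^2\tilde F(X,\vartheta)-\eps^{3/2}Z^2
\]
is at least $\eps^2\bar H(X_2,\vartheta)+\eps^{9/2}Z^2-C\eps^{5/2}$. If $\abs{X_2}\leq\eps^{-3/2}$, this is at least $\frac34\eps^2-C\eps^{5/2}$ by Lemma~\ref{lem:corrector}(ii). Otherwise $\abs Z\geq\frac12\eps^{-3/2}$ for small $\eps$, and it is at least $\frac14\eps^{3/2}-C\eps^2$. We fix $\eps$ so small that both bounds exceed $\eps^2/2$.

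The diffusion coefficient of $\Phi$ and the difference $\Phi-\ln\norm D$ are bounded in absolute value by a constant $C_\eps$. Hence for all $t\geq0$
\[
\tfrac12\eps^2\,\EE[\zeta\wedge t]\leq\EE[\Phi(\zeta\wedge t)]-\Phi(0)\leq\ln(\eta/\norm{x-y})+2C_\eps.
\]
Letting $t\to\infty$ and using $\ln(1/\norm{x-y})\geq1$ proves (ii).
\end{proof}

\section{Lower bounds for the modulus of continuity of SDEs}\label{sec:lower}

In this section we construct the SDEs for item (ii) of Theorem~\ref{thm:intro}. The coefficients are defined in Subsection~\ref{sub:construct}. We verify \eqref{eq:class} in Lemma~\ref{lem:class} and show in Lemma~\ref{lem:passage} how the solution reaches large heights. The lower bounds follow in Proposition~\ref{prop:lower3} for $d\geq3$ and, with the help of Proposition~\ref{prop:planar}, in Proposition~\ref{prop:lower2} for $d=2$.

In the whole section we assume that $\alpha>0$ and that either $d\geq3$, or $d=2$ and $\beta\leq2$. We fix $\mc N\subseteq(0,1/e)$ with $\inf\mc N=0$, and $f,\delta,\eta,L,C_*$ as in Proposition~\ref{prop:planar}.

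\subsection{Construction of the coefficient functions}\label{sub:construct}

\begin{lemma}\label{lem:profile}
There exist $w_n\in\mc H$, $0<s_n<t_n<T$, $\rho_n>0$, and compactly supported $g_n\in C^\infty(\R,[0,\infty))$, $n\in\N$, such that $\limsup_{n\to\infty}I(w_n)\leq\gamma$ and for every $n\in\N$
\begin{enumerate}
\item $g_n(s)\leq\kappa\max\{s-\rho_n,0\}^\alpha$ for all $s\in\R$, and
\item every continuous $v\colon[s_n,t_n]\to\R$ with $\abs{v-w_n}\leq\rho_n$ on $[s_n,t_n]$ satisfies $v\geq\rho_n$ and $\int_{s_n}^{t_n}g_n(v(t))\,\diff t>1+4/n$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
Choose $w$ admissible in \eqref{eq:gamma} with $I(w)\leq\gamma+1/n$ and put $w_n(t)=(1+4/n)^{1/\alpha}\int_0^t(\abs{w'(s)}+1/n)\,\diff s$. Then $\limsup_nI(w_n)\leq\gamma$, $w_n>0$ on $(0,T]$, and $\kappa\int_0^Tw_n(t)^\alpha\,\diff t>1+4/n$. So we can choose $s_n,t_n$ and then $\rho_n$ such that $w_n\geq3\rho_n$ on $[s_n,t_n]$ and $\kappa\int_{s_n}^{t_n}(w_n(t)-2\rho_n)^\alpha\,\diff t>1+4/n$. Let $g_n$ be the product of $\kappa\max\{s-\rho_n,0\}^\alpha$ and a smooth $[0,1]$-valued function which has compact support in $(\rho_n,\infty)$ and equals $1$ on $[2\rho_n,\norm{w_n}_\infty+\rho_n]$. For $v$ as in (ii) we then have $v\geq 2\rho_n$ and $g_n(v)=\kappa(v-\rho_n)^\alpha\geq\kappa(w_n-2\rho_n)^\alpha$.
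\end{proof}

We fix these objects and put $\eps_n=(T-t_n)/3$. For numbers $r_0<r_1<\dots$ to be chosen below let
\[
u_n=\ln r_n,\quad M_n=\bigl(r_n^\beta/u_n\bigr)^{1/2}\quad(n\geq0),\qquad
\lambda_n=u_n^{1/\alpha},\quad a_n=\rho_n\lambda_n,\quad h_n=e^{-r_n^\beta/u_n^2}\quad(n\geq1).
\]
For $n\in\N$ and $x\in\R^d$ let
\begin{align*}
G_n(x)&=nr_{n-1}\,g_n(x_1/\lambda_n)\,\chi(4\abs{x_2}/r_n),\\
A_n(x)&=\bigl[1-\chi(x_2/r_{n-1}-n-2)\bigr]\,\chi(x_2-r_n+3)\,\abs{x_2}^{1+\beta/2}\,(1-x_2/r_n),\\
P_n(x)&=\begin{cases}
\chi(\abs{x_3}/r_n)\,\chi(8\abs{x_2-r_n}/r_n)\,M_n^2\,x_3e_3&\text{if }d\geq3,\\
\chi(\abs{x_1}/r_n)\,\chi(\abs{x_2-r_n}/2)\,M_n\,f(M_n(x-r_ne_2))&\text{if }d=2,
\end{cases}
\end{align*}
and define
\begin{equation}\label{eq:mu}
\mu=\sum_{n=1}^\infty\bigl[(G_n+A_n)e_2+P_n\bigr],\qquad\sigma z=z_1e_1\quad(z\in\R^m).
\end{equation}
The term $G_n$ lifts the second coordinate to the height $(n+4)r_{n-1}$ if the noise follows $\lambda_nw_n$. From there $A_n$ carries it quickly to a height close to $r_n$, where $P_n$ separates nearby solutions.

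We choose the numbers $r_n$ one after the other. For $n\geq0$ we require
\begin{equation}\label{eq:req1}
r_n\geq32,\qquad M_n\geq4L,\qquad 2n+16+\beta\leq\tfrac K2r_n^{\beta/2},\qquad 8r_n^{-\beta/2}\leq\beta\eps_{n+1},
\end{equation}
and for $n\geq1$ we require
\begin{equation}\label{eq:req2}
\begin{gathered}
r_n\geq8(n+4)r_{n-1},\qquad 8r_{n-1}\leq a_n\leq r_n,\qquad M_n\geq M_{n-1},\\
g_n(s/\lambda_n)=0\ \text{ for }s\geq r_n,\qquad\frac{u_j}{jr_{j-1}}\leq\frac{u_n}{nr_{n-1}}\ \text{ for }1\leq j\leq n.
\end{gathered}
\end{equation}
In addition, the proofs below contain finitely many inequalities written as $\sle$. Each of them compares numbers which are determined by $n$, by $r_0,\dots,r_n$, and by the objects fixed above. Like \eqref{eq:req1} and \eqref{eq:req2}, each of them holds for all sufficiently large $r_n$ once $r_0,\dots,r_{n-1}$ are given. We require them as well. Finally, $r\mapsto\exp(-r^\beta/(\ln r)^2)$ is continuous, positive, and tends to $0$ as $r\to\infty$. Hence we can meet all these requirements with an $r_n$ for which $h_n\in\mc N$.

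By construction $G_n,A_n\geq0$, and
\begin{equation}\label{eq:supports}
\begin{aligned}
G_n(x)\neq0&\ \Longrightarrow\ a_n<x_1<r_n\text{ and }\abs{x_2}<r_n/2,\\
A_n(x)\neq0&\ \Longrightarrow\ (n+3)r_{n-1}<x_2<r_n-1,\\
P_n(x)\neq0&\ \Longrightarrow\ \begin{cases}\abs{x_3}<2r_n\text{ and }\abs{x_2-r_n}<r_n/4&\text{if }d\geq3,\\ \abs{x_1}<2r_n\text{ and }\abs{x_2-r_n}<4&\text{if }d=2.\end{cases}
\end{aligned}
\end{equation}
Thus the sum in \eqref{eq:mu} is locally finite, $\mu$ is smooth, and within each of the three families the supports are disjoint. By the definition of $P_n$ and Proposition~\ref{prop:planar}(i) there is $C_0\geq1$, depending only on $\chi$, $f$, and $\delta$, such that
\begin{equation}\label{eq:P}
\norm{P_n'(x)}\leq C_0M_n^2,\qquad\abs{\ang{e_1,P_n(x)}}\leq C_0M_n.
\end{equation}
If $d\geq3$, then $\mu_1=0$. If $d=2$, then $M_n\leq r_n/\sqrt{u_n}$ because $\beta\leq2$, and so
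\begin{equation}\label{eq:Msmall}
C_0M_n\sle r_n\min\{K/2,\,1/(8T)\}\qquad(d=2).
\end{equation}

\subsection{Construction of a Lyapunov function}

\begin{lemma}\label{lem:class}
The pair $(\mu,\sigma)$ in \eqref{eq:mu} belongs to $\mc C$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:class}]
\emph{Step 1: the derivative.} We have
\[
\norm{\nabla G_n(x)}\leq nr_{n-1}\bigl(\lambda_n^{-1}\sup\abs{g_n'}+8r_n^{-1}\sup g_n\bigr)\sle K.
\]
Differentiating the four factors of $A_n$ gives terms bounded by $\abs{x_2}^{\beta/2}$ times $2(n+4)$, $4$, $1+\beta/2$, and $1$, respectively. Hence, on the support of $A_n$,
\begin{equation}\label{eq:A}
\norm{\nabla A_n(x)}\leq(2n+14+\beta)\abs{x_2}^{\beta/2}\leq\tfrac K2\norm x^\beta,
\end{equation}
where we used $x_2\geq r_{n-1}$ and \eqref{eq:req1} for $n-1$. On the support of $P_n$ we have $\norm{P_n'(x)}\leq C_0M_n^2\sle\frac K2(r_n/2)^\beta\leq\frac K2\norm x^\beta$. Together these estimates give $\norm{\mu'(x)}\leq K(1+\norm x^\beta)$.

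\emph{Step 2: definition of $V$.} Choose $q_n\in C^\infty(\R,[0,1])$ with $q_n(s)=1$ for $\abs s\leq2r_{n-1}$, $q_n(s)=0$ for $\abs s\geq(n+3)r_{n-1}$, and $\abs{q_n'}\leq1/(nr_{n-1})$. Let
\[
U_n(y)=u_n\Bigl[1-\chi(2\abs{y_1}/a_n)\prod_{i=2}^dq_n(y_i)\Bigr],\quad U=\sum_{n=1}^\infty U_n,\quad V(y)=(1+y_1^2)^{1/2}+5dr_0\,e^{U(y)}.
\]
The function $U_n\geq0$ vanishes on $[-2r_{n-1},2r_{n-1}]^d$ and equals $u_n$ outside the box
\[
Q_n=[-a_n,a_n]\times[-(n+3)r_{n-1},(n+3)r_{n-1}]^{d-1}\subseteq[-r_n,r_n]^d.
\]
Thus $V$ is smooth, and at each point at most one of the gradients $\nabla U_n$ is nonzero.

Let $s=\max_{i\geq2}\abs{y_i}$. If $s\geq4r_0$, let $n$ be maximal with $s\geq(n+3)r_{n-1}$. Then $e^{U(y)}\geq r_1\cdots r_n\geq nr_n$ and $s<(n+4)r_n\leq5e^{U(y)}$. So in all cases $s\leq5r_0e^{U(y)}$, and therefore $\norm y\leq V(y)$.

\emph{Step 3: the Lyapunov inequality.} Let $y\in\R^d$, $z\in\R^m$, and $x=y+z_1e_1$. We claim that
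\begin{equation}\label{eq:U}
U'(y)\mu(x)\leq\kappa\abs{z_1}^\alpha.
\end{equation}
We may assume that $\nabla U(y)=\nabla U_n(y)\neq0$ for some $n$. Then $y\in Q_n$, so that $A_j(x)=0$ and $P_j(x)=0$ for $j\geq n$. We consider the terms $T_i=\partial_iU_n(y)\mu_i(x)$ separately, using \eqref{eq:supports}.

For $i\geq4$ we have $\mu_i=0$. If $d\geq3$ and $\partial_3U_n(y)\neq0$, then $\abs{x_3}>2r_{n-1}$, so that $P_j(x)=0$ also for $j<n$. Hence $T_i=0$ for all $i\geq3$.

Suppose that $T_2\neq0$. Then $\abs{x_2}>2r_{n-1}$, so that all terms in \eqref{eq:mu} with index less than $n$ vanish at $x$. Hence $\mu_2(x)=G_j(x)$ for some $j\geq n$, and $x_1>a_j\geq a_n\geq y_1$. By \eqref{eq:req2} and Lemma~\ref{lem:profile}(i),
\[
T_2\leq\frac{u_n}{nr_{n-1}}\,jr_{j-1}\,g_j(x_1/\lambda_j)\leq u_j\,g_j(x_1/\lambda_j)\leq\kappa(x_1-a_j)^\alpha\leq\kappa\abs{z_1}^\alpha.
\]

Suppose that $T_1\neq0$. Then $d=2$, $\abs{y_1}\geq a_n/2$, and $P_j(x)\neq0$ for some $j<n$. Thus $\abs{x_1}<2r_{n-1}\leq a_n/4$ and $\abs{z_1}\geq a_n/4$. By \eqref{eq:P},
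\[
T_1\leq\frac{4u_n}{a_n}\,C_0M_{n-1}\sle\kappa(\rho_n/4)^\alpha u_n=\kappa(a_n/4)^\alpha\leq\kappa\abs{z_1}^\alpha.
\]

The conditions on $x_1$ show that $T_1$ and $T_2$ cannot both be nonzero. This proves \eqref{eq:U}. Moreover, \eqref{eq:supports}--\eqref{eq:Msmall} give $\abs{\mu_1(x)}\leq K\abs{x_2}=K\abs{y_2}\leq KV(y)$. Consequently
\[
V'(y)\mu(y+\sigma z)\leq\abs{\mu_1(x)}+5dr_0\,e^{U(y)}\kappa\abs{z_1}^\alpha\leq(K+\kappa\norm z^\alpha)V(y).\qedhere
\]
\end{proof}

\subsection{Passage to large heights}

From now on $X^x$ denotes the solution for the coefficients \eqref{eq:mu}. For $n\in\N$ let
\begin{gather*}
E_n=\{\norm{W_1-\lambda_nw_n}_\infty\leq1\},\qquad\Omega_n=\{\norm{W_1}_\infty\leq r_n/8\},\\
\mc D_n=\{x\in\R^d\colon\abs{x_1}\leq r_n/4,\ 0\leq x_2\leq r_n+4\}.
\end{gather*}
Since $1+\lambda_n\norm{w_n}_\infty\sle r_n/8$, we have $E_n\subseteq\Omega_n$. Lemma~\ref{lem:tube} gives
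\begin{equation}\label{eq:En}
\PP(E_n)\geq c_T\exp\bigl(-I(w_n)\,u_n^{2/\alpha}\bigr).
\end{equation}
Let $\bar r_n=r_n-2$ if $d\geq3$ and $\bar r_n=r_n-L/M_n$ if $d=2$, and let $\tau_n=\inf\{t\in[0,T]\colon X^0_2(t)=\bar r_n\}$, where $\inf\emptyset=\infty$. If $d=2$ and $x_2\leq\bar r_n$, then $M_nf(M_n(x-r_ne_2))=\delta M_n^2(r_n-x_2)e_2$. Together with \eqref{eq:supports} this shows for $x\in\mc D_n$ that
\begin{equation}\label{eq:speed}
\mu_2(x)\geq\begin{cases}x_2^{1+\beta/2}(1-x_2/r_n)&\text{if }(n+4)r_{n-1}\leq x_2\leq r_n-2,\\ \delta M_n^2(r_n-x_2)&\text{if }d=2\text{ and }r_n-2\leq x_2\leq\bar r_n.\end{cases}
\end{equation}

\begin{lemma}\label{lem:passage}
Let $n\in\N$. Then
\begin{enumerate}
\item for all $t\in[0,T]$ and $x\in\R^d$ with $x_1=0$ and $0\leq x_2\leq1$ we have $X^x(t)\in\mc D_n$ on the event $\{\sup_{s\leq t}\abs{W_1(s)}\leq r_n/8\}$, and
\item $\tau_n\leq t_n+\eps_n$ on $E_n$.
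\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:passage}]
Since $\mu_2(y)\geq0$ for $y_2\leq1$, we have $X_2^x\geq0$. On the set $\{y\colon\abs{y_1}\leq r_n,\ y_2\leq r_n+5\}$ we have $\abs{\mu_1}\leq r_n/(8T)$ by \eqref{eq:P} and \eqref{eq:Msmall}, and $\mu_2(y)=0$ if $y_2\geq r_n+4$. On the event in (i) and up to time $t$, the solution therefore lies in $\mc D_n$ as long as it has not left this set. As $\mc D_n$ is contained in the interior of the set, (i) follows.

To prove (ii) we work on $E_n$ and write $X=X^0$. Suppose that $X_2<(n+4)r_{n-1}$ on $[0,t_n]$. On this interval we then have $\abs{\mu_1(X)}\leq C_0M_{n-1}$ and hence
\[
\abs{X_1/\lambda_n-w_n}\leq(1+C_0M_{n-1}T)/\lambda_n\sle\rho_n.
\]
By Lemma~\ref{lem:profile}(ii), $X_1\geq a_n\geq8r_{n-1}$ on $[s_n,t_n]$. By \eqref{eq:supports} no $P_j$ contributes to $\mu_2(X)$ during this time. As $0\leq X_2\leq r_n/4$, we obtain
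\[
X_2(t_n)\geq nr_{n-1}\int_{s_n}^{t_n}g_n(X_1(t)/\lambda_n)\,\diff t>(n+4)r_{n-1},
\]
a contradiction. So $X_2$ reaches $(n+4)r_{n-1}$ by time $t_n$. By (i) and \eqref{eq:speed}, the further time which it needs to reach $\bar r_n$ is at most
\[
\int_{r_{n-1}}^{r_n-2}\frac{\diff s}{s^{1+\beta/2}(1-s/r_n)}+\frac{\ln(2M_n)}{\delta M_n^2}
\leq\frac{4}{\beta}\,r_{n-1}^{-\beta/2}+\biggl[\frac{r_nu_n}{(r_n/2)^{1+\beta/2}}+\frac{\ln(2M_n)}{\delta M_n^2}\biggr].
\]
Here we split the integral at $r_n/2$. The first term on the right is at most $\eps_n/2$ by \eqref{eq:req1}, and the bracket is $\sle\eps_n/2$.
\end{proof}

\subsection{Lower bounds in three and more dimensions}

\begin{prop}\label{prop:lower3}
Let $d\geq3$, $n\in\N$, $h\in[h_n,1]$, $p>0$. Then
\[
\EE\bigl[\norm{X^{he_3}(T)-X^0(T)}^p\bigr]\geq r_n^p\,\PP(E_n).
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:lower3}]
The functions $\mu_1$ and $\mu_2$ do not depend on $x_3$, so the two solutions have the same first two coordinates. Furthermore, $X_3^0=0$, and $Y=X_3^{he_3}$ is positive and nondecreasing. Since $\mu_2\geq0$, Lemma~\ref{lem:passage} shows that on $E_n$ we have $\abs{X_2^0-r_n}\leq4\leq r_n/8$ during $[T-\eps_n,T]$. During this time $Y'=M_n^2Y$ as long as $Y\leq r_n$. Hence $Y(T)\geq\min\{r_n,h_n\exp(\eps_nM_n^2)\}$ on $E_n$. The minimum equals $r_n$, because $u_n+r_n^\beta/u_n^2\sle\eps_nr_n^\beta/u_n$.
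\end{proof}

\subsection{Lower bounds in two dimensions}

\begin{prop}\label{prop:lower2}
Let $d=2$, $n\in\N$, $p>0$. Then
\[
\sup_{t\in[0,T]}\EE\bigl[\norm{X^{h_ne_2}(t)-X^0(t)}^p\bigr]\geq\frac{(\eta e^{-2C_0})^p}{4T}\,M_n^{-2-p}\,\PP(E_n).
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:lower2}]
Let $X=X^0$, $Y=X^{h_ne_2}$, $D=Y-X$, and
\begin{gather*}
\zeta=\inf\{t\in[0,T]\colon\norm{D(t)}\geq\eta/M_n\},\\
\Gamma=\bigl\{\tau_n\leq t_n+\eps_n,\ \sup\nolimits_{t\leq\tau_n}\abs{W_1(t)}\leq r_n/8\bigr\},\qquad\Gamma'=\Gamma\cap\{\zeta>\tau_n\}.
\end{gather*}
Then $\Gamma,\Gamma'\in\mc F_{\tau_n}$, and $E_n\subseteq\Gamma$ by Lemma~\ref{lem:passage}(ii). Put $N_n=K+(2n+14+\beta)r_n^{\beta/2}+C_0M_{n-1}^2$. By \eqref{eq:supports}, \eqref{eq:P}, \eqref{eq:A}, and $\norm{\nabla G_j}\leq K$, we have on the convex set $\mc D_n$
\begin{equation}\label{eq:lip}
\norm{\mu'(x)}\leq N_n\ \text{ if }x_2\leq r_n-4,\qquad\norm{\mu'(x)}\leq N_n+C_0M_n^2\sle2C_0M_n^2\ \text{ always}.
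\end{equation}

\emph{Step 1: the distance at time $\tau_n$.} We work on $\Gamma'$. Up to time $\tau_n$ the segment from $X$ to $Y$ lies in $\mc D_n$ and has length less than $1$. So the first bound in \eqref{eq:lip} holds on this segment whenever $X_2\leq r_n-5$. For $r_n-5\leq x_2\leq r_n-2$ the lower bound in \eqref{eq:speed} is at least $2(1-5/r_n)^2r_n^{\beta/2}\geq r_n^{\beta/2}$. Hence the time which $X_2$ spends above $r_n-5$ before $\tau_n$ is at most $3r_n^{-\beta/2}+\ln(2M_n)/(\delta M_n^2)\sle4r_n^{-\beta/2}$. Since $\abs{(\ln\norm D)'}$ is bounded by the maximum of $\norm{\mu'}$ on the segment, we obtain
\begin{equation}\label{eq:entry}
\ln\frac1{\norm{D(\tau_n)}}\leq\frac{r_n^\beta}{u_n^2}+TN_n+8C_0M_n^2r_n^{-\beta/2}\sle\frac{2r_n^\beta}{u_n^2}=\frac{2M_n^2}{u_n}.
\end{equation}

\emph{Step 2: separation.} Conditionally on $\mc F_{\tau_n}$, on $\Gamma'$ the process $\tilde W(t)=M_n(W_1(\tau_n+t/M_n^2)-W_1(\tau_n))$ is a standard Brownian motion. Let $\tilde X,\tilde Y$ be the solutions of \eqref{eq:model}, driven by $\tilde W$, with initial values $M_n(X(\tau_n)-r_ne_2)$ and $M_n(Y(\tau_n)-r_ne_2)$. Let $\tilde\zeta$ be the first time at which their distance reaches $\eta$. We have $\tilde X_2(0)=-L$, and the initial distance $M_n\norm{D(\tau_n)}$ lies in $(0,\eta)$. By Proposition~\ref{prop:planar}(ii), \eqref{eq:entry}, and Markov's inequality, on $\Gamma'$
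\begin{equation}\label{eq:markov}
\PP\bigl(\tilde\zeta>\eps_nM_n^2\bigm|\mc F_{\tau_n}\bigr)\leq\frac{2C_*}{\eps_nu_n}\sle\frac12.
\end{equation}

On the rectangle $\{\abs{x_1}\leq r_n,\ \abs{x_2-r_n}\leq1\}$ we have $\mu(x)=M_nf(M_n(x-r_ne_2))$. By pathwise uniqueness,
\[
X(\tau_n+t/M_n^2)=r_ne_2+\tilde X(t)/M_n,\qquad Y(\tau_n+t/M_n^2)=r_ne_2+\tilde Y(t)/M_n
\]
as long as $\tau_n+t/M_n^2\leq T$ and neither $X$ nor $Y$ has reached the boundary of the rectangle after time $\tau_n$. On $\Omega_n$ the boundary is not reached for $t\leq\tilde\zeta$. Indeed, $\abs{X_1},\abs{Y_1}\leq r_n/4$ by Lemma~\ref{lem:passage}(i), and $\abs{\tilde X_2},\abs{\tilde Y_2}\leq L+\eta\leq M_n/2$ up to time $\tilde\zeta$. Therefore $\zeta\leq t_n+2\eps_n=T-\eps_n$ on $\Gamma'\cap\Omega_n\cap\{\tilde\zeta\leq\eps_nM_n^2\}$. The same bound holds trivially on $\Gamma\setminus\Gamma'$. Moreover,
\[
\PP(\Omega\setminus\Omega_n)\leq2\exp\bigl(-r_n^2/(128T)\bigr)\sle\tfrac14c_T\exp\bigl(-I(w_n)u_n^{2/\alpha}\bigr)\leq\tfrac14\PP(E_n).
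\]
Combining these facts with \eqref{eq:markov} yields
\begin{equation}\label{eq:separate}
\PP\bigl(\Omega_n\cap\{\zeta\leq T-\eps_n\}\bigr)\geq\tfrac12\PP(\Gamma)-\PP(\Omega\setminus\Omega_n)\geq\tfrac14\PP(E_n).
\end{equation}

\emph{Step 3: a deterministic time.} We have $M_n^{-2}\sle\eps_n$. On the event in \eqref{eq:separate} both solutions stay in $\mc D_n$. Hence \eqref{eq:lip} gives $\norm{D(t)}\geq\eta e^{-2C_0}/M_n$ for all $t\in[\zeta,\zeta+M_n^{-2}]\subseteq[0,T]$. By Tonelli's theorem,
\[
T\sup_{t\in[0,T]}\EE[\norm{D(t)}^p]\geq\EE\biggl[\int_0^T\norm{D(t)}^p\,\diff t\biggr]\geq\frac{\PP(E_n)}{4M_n^2}\biggl(\frac{\eta e^{-2C_0}}{M_n}\biggr)^{p}.\qedhere
\]
\end{proof}

\section{Optimal regularity with respect to the initial value for SDEs}\label{sec:final}

In this section we match the upper bounds of Section~\ref{sec:upper} with the lower bounds of Section~\ref{sec:lower}. This gives our main result, Theorem~\ref{thm:main}, for $0<\alpha<2$, and Theorem~\ref{thm:critical} for $\alpha\geq2$. Theorem~\ref{thm:zero} treats the simpler case $\alpha=0$ directly from Lemmas~\ref{lem:tube} and~\ref{lem:apriori}.

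\subsection{Subquadratic exponents}\label{sub:main}

\begin{theorem}\label{thm:main}
Assume Setting~\ref{setting}, let $\alpha\in(0,2)$, and let $\mc N\subseteq(0,1/e)$ satisfy $\inf\mc N=0$. Then
\begin{enumerate}
\item for all $(\mu,\sigma)\in\mc C$, $p,R>0$, $\lambda\in(0,\gamma\beta^{-2/\alpha})$ we have
\[
\sup\nolimits_{h\in(0,1/e)}\exp\bigl(\lambda\,\ell(h)^{2/\alpha}\bigr)\,\EE[\Delta_R(h)^p]<\infty,
\]
and
\item if $d\geq2$ and $\beta_d$ is as in Theorem~\ref{thm:intro}, there exist $(\mu,\sigma)\in\mc C$ with smooth $\mu$ and a unit vector $v$ such that for all $p>0$
\[
\limsup_{\mc N\ni h\to0}\ \ell(h)^{-2/\alpha}\ln\Bigl(\sup_{t\in[0,T]}\EE\bigl[\norm{X^{hv}(t)-X^0(t)}^p\bigr]\Bigr)=-\gamma\beta_d^{-2/\alpha}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item (i) follows from Proposition~\ref{prop:upper}(i) and $\Delta_R(h)\leq2S_R$.

For $\beta>2$ and $s\geq0$ we have $\frac K2(1+s^2)\leq K(1+s^\beta)$. So $\mc C$ then contains the class with $(K/2,2)$ in place of $(K,\beta)$, and in (ii) we may assume that $\beta=\beta_d$. Let $(\mu,\sigma)$ be given by \eqref{eq:mu}, and let $v=e_3$ if $d\geq3$ and $v=e_2$ if $d=2$. By Lemma~\ref{lem:class} and (i), the limit superior is at most $-\gamma\beta^{-2/\alpha}$. On the other hand, $h_n\in\mc N$, $h_n\to0$,
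\begin{equation}\label{eq:ellhn}
\ell(h_n)=\beta u_n-2\ln u_n,\qquad\text{and}\qquad\liminf_{n\to\infty}u_n^{-2/\alpha}\ln\PP(E_n)\geq-\gamma
\end{equation}
by \eqref{eq:En} and Lemma~\ref{lem:profile}. Moreover, $\ln M_n\leq\beta u_n/2=o(u_n^{2/\alpha})$. Propositions~\ref{prop:lower3} and~\ref{prop:lower2} now give the reverse inequality along the sequence $(h_n)$.
\end{proof}

\subsection{Quadratic and superquadratic exponents}

\begin{theorem}\label{thm:critical}
Assume Setting~\ref{setting}, let $\alpha\geq2$ and $p>0$, and let $\mc N\subseteq(0,1/e)$ satisfy $\inf\mc N=0$.
\begin{enumerate}
\item If $\alpha=2$ and $8p\kappa T^2\leq\pi^2$, then for all $(\mu,\sigma)\in\mc C$, $R>0$ we have $\lim_{h\searrow0}\EE[\Delta_R(h)^p]=0$ and
\[
\limsup_{h\searrow0}\frac{\ln\EE[\Delta_R(h)^p]}{\ln\abs{\ln h}}\leq-\frac1\beta\Bigl(\frac{\pi^2}{8\kappa T^2}-p\Bigr).
\]
If moreover $d\geq3$, there exists $(\mu,\sigma)\in\mc C$ with smooth $\mu$ and
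\[
\limsup_{\mc N\ni h\to0}\frac{\ln\EE[\norm{X^{he_3}(T)-X^0(T)}^p]}{\ln\abs{\ln h}}=-\frac1\beta\Bigl(\frac{\pi^2}{8\kappa T^2}-p\Bigr).
\]
\item If $d\geq3$, and if $\alpha>2$ or $8p\kappa T^2>\pi^2$, then there exists $(\mu,\sigma)\in\mc C$ with smooth $\mu$ such that $\EE[\norm{X^{he_3}(T)-X^0(T)}^p]=\infty$ for all $h\in(0,1]$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
The first part of (i) is Proposition~\ref{prop:upper}(ii) together with \eqref{eq:gammavalues}. For the other claims take \eqref{eq:mu}, which belongs to $\mc C$ by Lemma~\ref{lem:class}. The relations \eqref{eq:ellhn} hold for every $\alpha>0$. By Proposition~\ref{prop:lower3} we thus have, as $n\to\infty$,
\[
\inf_{h\in[h_n,1]}\ln\EE\bigl[\norm{X^{he_3}(T)-X^0(T)}^p\bigr]\geq pu_n-(\gamma+o(1))\,u_n^{2/\alpha}.
\]
Taking $h=h_n$ completes the proof of (i). In the situation of (ii) the right hand side tends to infinity, while every $h\in(0,1]$ lies in $[h_n,1]$ for all large $n$.
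\end{proof}

\subsection{The exponent zero}

\begin{theorem}\label{thm:zero}
Assume Setting~\ref{setting}, and let $\alpha=0$ and $p,R>0$. Then
\begin{enumerate}
\item for every $(\mu,\sigma)\in\mc C$ there exist $c,C>0$ such that for all $h\in(0,1/e)$
\[
\EE[\Delta_R(h)^p]\leq\begin{cases}Ch^p&\text{if }\beta<2,\\ C\exp(-c\,\abs{\ln h}^{2/\beta})&\text{if }\beta\geq2,\end{cases}
\]
and
\item if $d\geq2$ and $\beta>2$, there exist $(\mu,\sigma)\in\mc C$ with smooth $\mu$ and $C>0$ such that $\EE[\norm{X^{he_2}(T)-X^0(T)}^p]\geq\exp(-C\abs{\ln h}^{2/\beta})$ for all $h\in(0,1/e)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
By Lemma~\ref{lem:apriori}(i), $S_R$ is bounded by a constant multiple of $1+\norm W_\infty$. Thus $\EE[\exp(aS_R^2)]<\infty$ for some $a>0$. Item (i) now follows from Lemma~\ref{lem:apriori}(ii) if $\beta<2$ and from Lemma~\ref{lem:apriori}(iii) if $\beta\geq2$.

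For (ii) let $\sigma z=z_1e_1$ and $\mu(x)=\eps(1+x_1^2)^{\beta/2}x_2\chi(\abs{x_2})e_2$, where $\eps>0$ is so small that $\norm{\mu'(x)}\leq K(1+\norm x^\beta)$. The function
\[
V(y)=\Bigl(1+\sum\nolimits_{i\neq2}y_i^2\Bigr)^{1/2}+4+\bigl(1-\chi(\abs{y_2}/2)\bigr)\abs{y_2}
\]
satisfies $V(y)\geq\norm y$ and $V'(y)\mu(y+\sigma z)=0$. Hence $(\mu,\sigma)\in\mc C$. Let $u\geq2/T$ and $w(t)=ut$. We have $X_2^0=0$, and on $\{\norm{W_1-w}_\infty\leq1\}$
\[
X_2^{he_2}(T)\geq\min\bigl\{1,\ h\exp\bigl(\tfrac{\eps T}2(\tfrac{uT}2-1)^\beta\bigr)\bigr\}.
\]
The minimum equals $1$ if $u$ is a sufficiently large constant multiple of $\abs{\ln h}^{1/\beta}$. Lemma~\ref{lem:tube} then gives (ii).
\end{proof}

\end{document}
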